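\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{parskip,enumitem,chngcntr}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bj}{\mathbf j}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}{$\blacktriangleright$ }

\title{\large\textbf{SHARP EXPONENTS FOR INTERMEDIATE GEODESIC GROWTH}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodart proved that the geodesic growth of a virtually $s$-step nilpotent group is either exponential or at most $\exp(n^{\alpha_s}\log n)$, where $1-\alpha_s\sim 1/s$. We lower this exponent for every $s\ge4$, and give examples which match or nearly match the new bound. In derived length $d\ge2$, the best exponent is exactly $\frac{2d-1}{2d+1}$. In step $s$, it is $\frac35$ for $3\le s\le 6$, it is $\frac{5s-15}{7s-17}$ for odd $7\le s\le31$, and in general it is $1-\kappa/(\log s+O(1))$ with $\kappa=2.678\ldots$ We also obtain groups of geodesic growth $\asymp\exp(n^\theta\log n)$ with $\theta$ arbitrarily close to $1$.
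\end{abstract}

Let $G$ be a group, generated as a monoid by a finite set $S$. We write $\ell(w)$ for the length of a word $w\in S^*$, $\bar w$ for its value in $G$, and $\norm{\cdot}_S$ for the word norm. The \emph{geodesic growth} $\gamma(n)$ counts the words with $\ell(w)=\norm{\bar w}_S\le n$. We write $\gamma(n)\preceq\exp(f(n))$ when $\log\gamma(n)=O(f(n))$, and use $\succeq$ and $\asymp$ accordingly.

Bridson, Burillo, Elder and \v Suni\'c \cite{BBES} asked when $\gamma$ is polynomial, and whether it can be intermediate between polynomial and exponential. Bishop \cite{Bis} excluded intermediate growth in virtually abelian groups, and Bishop and Elder \cite{BE} found polynomial growth in a virtually Heisenberg group. Bodart \cite{Bod} then gave a criterion covering all virtually nilpotent groups.

\textbf{Setup.} Let $H$ be a torsion-free nilpotent normal subgroup of finite index in $G$, and let $\pi\colon H\to H^{\mathrm{ab}}\otimes\RR$ be the natural map. Each word $a\in S^*$ labelling a simple cycle in the Schreier graph of $H\backslash G$ gives a vector $\pi(\bar a)/\ell(a)$. These vectors form a multiset $A(S)$, and the convex hull of their $G/H$-orbits is a polytope $P(S)$. We say that $S$ satisfies the \emph{facet condition} if each facet of $P(S)$ contains at most one element of $A(S)$.

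\begin{thm*}[{\cite[Theorem 1]{Bod}}]
Let $s$ be the step of $H$. If the facet condition fails, $\gamma$ is exponential. If it holds, $\gamma$ is polynomially bounded for $s\le2$, and for $s\ge3$
\[ \gamma(n)\preceq\exp(n^{\alpha_s}\log n),\qquad\text{where}\quad \frac{\alpha_s}{1-\alpha_s}=\sum_{j=3}^s\frac j{j-1}. \]
\end{thm*}

(We have solved the recursion defining $\alpha_s$.) Bodart showed that a virtually Engel group attains $\alpha_3=3/5$, which gave the first example of intermediate geodesic growth. He expected the other exponents to be improvable, and pointed to the exponent $s/(s+2)$ obtained by Gianella \cite{Gia} in a related problem on Lie groups \cite[Remark 2.5]{Bod}. We know of no better upper bound in the literature, and of no example there with an exponent other than $3/5$.

The right exponents turn out to come from a sum over a lacunary set of indices. A \emph{chain} is a sequence of integers $\bj=(j_1,\dots,j_r)$ with $r\ge1$, $j_1\ge3$ and $j_i\ge2j_{i-1}$. It is \emph{odd} if all its entries are odd. With the convention $j_0=0$, its \emph{value} is
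\[ \lambda(\bj)=\sum_{i=1}^r\frac{j_i-2j_{i-1}}{j_i-1}. \]
For $s\ge3$ and $d\ge2$, let $\lambda_{s,d}$ be the largest value of a chain with $j_r\le s$ and $r\le d-1$. Let $\lambda^\odd_{s,d}$ be the same maximum over odd chains, and set
\[ \theta_{s,d}=\frac{\lambda_{s,d}}{1+\lambda_{s,d}},\qquad \theta^\odd_{s,d}=\frac{\lambda^\odd_{s,d}}{1+\lambda^\odd_{s,d}}. \]
We drop the index $d$ when $r$ is unrestricted. Clearly $\theta_s<\alpha_s$ for all $s\ge4$.

\begin{thm}\label{thm:upper}
Suppose that $H$ has step at most $s$ and derived length at most $d$. If $S$ satisfies the facet condition, then
\[ \gamma(n)\preceq\exp\big(n^{\theta_{s,d}}\log n\big). \]
\end{thm}

For the lower bound, let $N_{s,d}$ be the largest quotient of the free group on $a_0,a_1,a_2,a_3$ which is torsion-free, nilpotent of step at most $s$, and of derived length at most $d$. Let $G_{s,d}=N_{s,d}\rtimes\langle t\mid t^4\rangle$, where $ta_it^{-1}=a_{i+1}$ with indices modulo $4$. For an integer $M\ge2$, consider the symmetric generating set
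\[ S_M=\{a^{\pm1},u^{\pm1},v^{\pm1}\},\qquad a=a_0,\quad u=a^M,\quad v=a^{M-1}t. \]

\begin{thm}\label{thm:lower}
Let $s\ge3$ and $d\ge2$. For all large enough $M$, the geodesic growth of $(G_{s,d},S_M)$ satisfies
\[ \exp\big(n^{\theta^\odd_{s,d}}\log n\big)\preceq\gamma(n)\preceq\exp\big(n^{\theta_{s,d}}\log n\big). \]
\end{thm}

Only parity separates the two theorems. Define the \emph{critical exponent} of a class of groups as the infimum of the $\alpha$ such that $\gamma(n)\preceq\exp(n^\alpha\log n)$ whenever $G$ is in the class and $(G,S)$ has subexponential geodesic growth. Optimizing over chains (Lemma \ref{lem:chains}) gives the following.

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}[label={\normalfont(\roman*)},leftmargin=9mm]
\item For every $d\ge2$, the critical exponent of the groups for which $H$ has derived length at most $d$ is $\frac{2d-1}{2d+1}$.
\item The critical exponent $\theta^*_s$ of the groups for which $H$ has step at most $s$ is
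\[ \theta_s^*=\frac35\quad\text{for }3\le s\le6,\qquad \theta_s^*=\frac{5s-15}{7s-17}\quad\text{for odd }7\le s\le31. \]
For every $s\ge3$ we have $\lambda_s+\frac34<\frac1{1-\theta^*_s}\le\lambda_s+1$. In particular
\[ \frac1{1-\theta_s^*}=\frac{\log s}\kappa+O(1), \]
where $\kappa=2.678\ldots$ is the root greater than $1$ of $\kappa=1+\log(2\kappa)$.
\item For every $d\ge2$, there are infinitely many $s$ such that $(G_{s,d},S_M)$ has geodesic growth $\asymp\exp(n^{\theta_{s,d}}\log n)$ for large $M$. These exponents tend to $\frac{2d-1}{2d+1}$. For $d=3$, every odd $s\ge7$ works, with exponent $\frac{5s-15}{7s-17}$.
\end{enumerate}
\end{cor}

\begin{center}
\begin{tabular}{c|cccccccc}
$s$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 31\\ \hline
$\alpha_s$ & .600 & .739 & .803 & .841 & .866 & .884 & .897 & .970\\
$\theta^*_s$ & $3/5$ & $3/5$ & $3/5$ & $3/5$ & $5/8$ & in $[5/8,\,25/39]$ & $15/23$ & $7/10$
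\end{tabular}
\end{center}
We do not determine $\theta_s^*$ exactly for every $s$. The first undecided case is $s=8$.

As in \cite{Bod}, the upper bound comes from cutting a word into pieces, shortening each piece in a quotient, and repairing the errors. Bodart repairs one central layer at a time, at the end of each piece. We spread the repairs over a few places inside the piece, chosen by an integer Carath\'eodory theorem. This cancels the linear part of the error in all layers at once, so an error in layer $j$ only leaves errors in layers $\ge 2j$.

The lower bound builds on the positivity of $\int y^2\,dx$, which underlies the $3$-step examples of Stoll \cite{Sto25} and Bodart. Integrals of squares of iterated primitives are classical obstructions in control theory \cite{Sus,BM}. We nest them, with one level for each entry of a chain, so that each level controls the previous one at a smaller scale. The use of a finite extension to make changes of direction expensive comes from \cite{BBES,BE,Bod}.

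\textbf{Organization of the paper.} Section \ref{sec:prelim} contains the optimization over chains, estimates in nilpotent groups, and the results we take from \cite{Bod}. Section \ref{sec:repair} explains how to repair errors, and Section \ref{sec:upper} deduces Theorem \ref{thm:upper}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. We close with two questions.

\counterwithin{equation}{section}

\section{Preliminaries}\label{sec:prelim}

\subsection{Chains}

\begin{lemma}\label{lem:chains}\leavevmode
\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=9mm]
\item We have $\lambda_{s,d}\le d-\frac12$, and $\lambda^\odd_{s,d}\to d-\frac12$ as $s\to\infty$.
\item We have $\lambda^\odd_{s,d}>\lambda_{s,d}-\frac14$.
\item The maximum $\lambda_s$ is attained by $(3)$ for $s\le6$, and by $(3,s)$ for $7\le s\le32$.
\item We have $\lambda_s=\frac1\kappa\log s+O(1)$.
\item For each $d$, we have $\lambda_{s,d}=\lambda_{s,d}^\odd$ for infinitely many $s$. For $d=3$ and $s\ge7$, the chain $(3,s)$ is optimal.
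\end{enumerate}
\end{lemma}
\begin{proof}
The $i$-th term of $\lambda(\bj)$ is $1-\frac{2j_{i-1}-1}{j_i-1}$. The value does not decrease if we replace $j_1$ by $3$, or if we delete an entry with $j_i=2j_{i-1}$. So we may assume that $j_1=3$ and $j_i>2j_{i-1}$, whence $j_i\ge2^{i+1}-1$. When $r\ge2$, the value increases with $j_r$.

(a) The first term is $\frac32$. The others are less than $1$, and tend to $1$ as $j_i/j_{i-1}\to\infty$.

(b) Subtract $1$ from each even entry. This gives an odd chain. The $i$-th term can only decrease if $j_i$ was even. In that case $j_i\ge2j_{i-1}+2$ and $j_i\ge2^{i+1}$, so the loss is at most $\frac{j_i-3}{(j_i-1)(j_i-2)}<\frac1{j_i}\le2^{-i-1}$. Now sum over $i\ge2$.

(c) If $r\ge3$ and $j_3\le32$, deleting $j_2$ changes the value by
\[ \frac5{j_2-1}+\frac{2(j_2-1)-4}{j_3-1}-1\ \ge\ 2\sqrt{\frac{10}{31}}-\frac4{31}-1>0. \]
Hence $r\le2$ in an optimal chain, and the claim follows.

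(d) For $i\ge2$, the $i$-th term is $1-2/x_i+O(2^{-i})$, where $x_i=j_i/j_{i-1}$. We have $1-2/x\le\frac1\kappa\log x$ for all $x>0$, with equality at $x=2\kappa$. Summing gives the upper bound, and $j_i=\lfloor3(2\kappa)^{i-1}\rfloor$ gives the lower bound.

(e) The cases $d=2,3$ are clear from the first paragraph, so let $r=d-1\ge3$. In the variables $u_i=j_i-1$, with $u_1=2$, the value is $r+\frac12-f(u)$, where
\[ f(u)=\sum_{i=2}^r\frac{2u_{i-1}+1}{u_i}. \]
Take $u_2=1/\varepsilon$ large and even. For $2\le i<r$, let $u_{i+1}$ be an even integer nearest to $2u_i^2/(2u_{i-1}+1)$, and put $s=u_r+1$. Then $u_{i-1}/u_i=\Theta(\varepsilon)$ for all $i$, so we get an odd chain with $f(u)=O(\varepsilon)$. We show that it is optimal.

Shorter chains have value at most $r-\frac12$. So an optimal chain has the form $u_i'=u_ie^{t_i}$ with $t_1=t_r=0$. From $f(u')=O(\varepsilon)$ we get $t_{i-1}-t_i\le O(1)$ for all $i$, hence $t_i=O(1)$. As a function of $t$, $f$ is a positive combination of the $e^{-t_i}$ and the $e^{t_{i-1}-t_i}$, the latter with coefficients $\Theta(\varepsilon)$. Its Hessian is therefore at least $2c\varepsilon\,\mathrm{Id}$ on the relevant bounded region, for some $c>0$. The choice of $u_{i+1}$ gives
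\[ \frac{\partial f}{\partial t_i}(0)=\frac{2u_i}{u_{i+1}}-\frac{2u_{i-1}+1}{u_i}=O(\varepsilon^2/u_i)\qquad(2\le i<r). \]
Thus $0\ge f(u')-f(u)\ge\varepsilon\sum_i|t_i|\big(c|t_i|-O(\varepsilon/u_i)\big)$. By integrality, each nonzero $t_i$ satisfies $|t_i|\ge1/(u_i+1)$. For small $\varepsilon$, this forces $t=0$.
\end{proof}

Corollary \ref{cor:main} follows from Theorems \ref{thm:upper} and \ref{thm:lower}: part (i) by (a), part (ii) by (b), (c) and (d), and part (iii) by (a) and (e).

\subsection{Norms at a given scale}

Let $H$ be finitely generated, torsion-free and nilpotent of step at most $s$, with a fixed symmetric word norm $\norm\cdot$. Let $\fh$ be the Lie algebra of its real Malcev completion, with lower central series $(\fh_j)$. It has the same step and derived length as $H$. The set $\log H$ is contained in a lattice of $\fh$, and the $\fh_j$ are rational with respect to this lattice \cite[Chapter 5]{CG}.

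Choose a Euclidean norm on $\fh$ and complements $\fh_j=V_j\oplus\fh_{j+1}$. For $b\ge1$ and $\xi=\sum\xi_j$ with $\xi_j\in V_j$, set
\[ |\xi|_b=\max_j\,b^{-j}|\xi_j|,\qquad\text{and}\qquad |g|_b=|\log g|_b\quad(g\in H). \]
We use the following facts. All constants are independent of $b$.
\begin{enumerate}[label={(N\arabic*)},leftmargin=12mm]
\item If $\xi\in\fh_j$ and $b'\ge b$, then $|\xi|_{b'}\le(b/b')^j|\xi|_b$.
\item We have $|[\xi,\xi']|_b=O(|\xi|_b|\xi'|_b)$, since $[\fh_i,\fh_j]\subseteq\fh_{i+j}$. Consequently $|\mathrm{Ad}_g\xi|_b=O(|\xi|_b)$ whenever $|g|_b=O(1)$.
\item We have $\norm g=O(b)$ if and only if $|g|_b=O(1)$. This is Guivarc'h's estimate \cite{Gui}; see also \cite[Theorem 2.7]{Bre}. In particular $\norm{c^m}=O(m^{1/j})$ for fixed $c\in H\cap\exp\fh_j$.
\item If $\xi_1,\dots,\xi_q$ lie in an ideal $\fa$ and $\sum|\xi_i|_b\le\eta=O(1)$, then $\log(e^{\xi_1}\cdots e^{\xi_q})-\sum\xi_i$ lies in $[\fa,\fa]$ and has $|\cdot|_b$-norm $O(\eta^2)$, uniformly in $q$.
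\end{enumerate}
To see (N4), use Dynkin's form of the Baker--Campbell--Hausdorff formula. The coefficient of $[\xi_{i_1},[\dots,\xi_{i_p}]]$ depends only on the relative order of $i_1,\dots,i_p$, so it is bounded for $p\le s$. By (N2), the terms of degree $p$ add up to $O(\eta^p)$.

For an ideal $\fa$, put $H(\fa,j)=H\cap\exp(\fa\cap\fh_j)$. The quotient $H(\fa,j)/H(\fa,j+1)$ is a discrete subgroup of $\fh_j/\fh_{j+1}$. Fix a finite set $B(\fa,j)\subset H(\fa,j)$ made of lifts of a basis of this quotient, together with their inverses.

\begin{lemma}[Splitting]\label{lem:split}
Fix an ideal $\fa$. If $g\in H\cap\exp\fa$ and $|g|_b\le\eta=O(1)$, then $g=g_1\cdots g_s$, where $g_j$ is a product of $O(\eta b^j)$ elements of $B(\fa,j)$.
\end{lemma}
\begin{proof}
Suppose that $g\in H(\fa,j)$ and $|g|_b=O(\eta)$. Its image in $\fh_j/\fh_{j+1}$ has size $O(\eta b^j)$, so it is the image of a product $g_j$ as in the statement. Each factor of $g_j$ has norm $O(b^{-j})$ by (N1). By (N4), the element $g_j^{-1}g\in H(\fa,j+1)$ has norm $O(\eta)$, and we continue with it.
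\end{proof}

\subsection{Shortening words modulo the third layer}

Return to the Setup, and let $H_3=H\cap\exp\fh_3$. This subgroup is normal in $G$.

By \cite[Lemma 2.1]{Bod}, loop erasure in the Schreier graph gives a finite alphabet $X$ with weights $\sigma\colon X\to\ZZ_{>0}$, and an injection $w\mapsto\tilde w$ from $\{w\in S^*\mid\bar w\in H\}$ to $X^*$. The word $\tilde w$ has value $\bar w$ and weighted length $\ell(w)$. Its \emph{coarse length} $k(\tilde w)$ is its number of \emph{syllables}, that is, of maximal powers of a single letter.

\begin{prop}[Bodart]\label{prop:step2}
Under the facet condition, there are $\delta,C>0$ with the following property. For every $w\in S^*$ with $\bar w\in H$, there is $w'\in S^*$ with $\bar w\in H_3\overline{w'}$ and
\[ \ell(w')\le\ell(w)-\delta\,k(\tilde w)+C. \]
\end{prop}
\begin{proof}
Passing to $G/H_3$, with the same alphabet $S$, does not change the labelled Schreier graph, $A(S)$ or $P(S)$. The subgroup $H/H_3$ is torsion-free of step at most $2$. In this quotient, Propositions 2.2 and 2.9 of \cite{Bod}, which rest on Stoll's work \cite{Sto98}, read
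\[ \norm{\bar w}_S\le\norm{\bar w}_{X,\sigma}+O(1),\qquad \ell(w)\ge\norm{\bar w}_{X,\sigma}+\delta'N(\tilde w)-O(1). \]
Here $\delta'>0$, and $N$ counts the \emph{costly} subwords: those of one or two letters $x$ whose vectors $\pi(x)/\sigma(x)$ do not lie on a single facet of $P(S)$. Under the facet condition, \cite[(3.1)]{Bod} gives $k(\tilde w)=O(N(\tilde w)+1)$. Take for $w'$ a geodesic representative of $\bar w$ in $G/H_3$.
\end{proof}

\section{Repairing errors in nilpotent groups}\label{sec:repair}

In this section, $H$ has step at most $s$ and derived length at most $d$, and $\lambda=\lambda_{s,d}$. We show that in a long product, errors of size $h$ lying in $H_3$ can be traded for errors of bounded average size.

\begin{prop}\label{prop:repair}
Let $h\ge2$. Suppose that $g_1,\dots,g_K\in H$ and $e_1,\dots,e_K\in H_3$ all have word norm $O(h)$. Then there are $f_1,\dots,f_K\in H$ such that
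\[ e_1g_1\cdots e_Kg_K=f_1g_1\cdots f_Kg_K\qquad\text{and}\qquad\sum_{i=1}^K\norm{f_i}=O(K+h^\lambda). \]
\end{prop}

\subsection{Merging small errors}

We begin with a pigeonhole argument from integer programming; compare \cite{Gom,ES}.

\begin{lemma}\label{lem:cara}
Let $\xi_1,\dots,\xi_q\in\ZZ^D\cap[-R,R]^D$. There are integers $m_i\ge0$ such that
\[ \sum m_i=q,\qquad\sum m_i\xi_i=\sum\xi_i,\qquad\prod(m_i+1)\le(q+1)(2qR+1)^D. \]
\end{lemma}
\begin{proof}
Among the nonnegative integer solutions of the two equations, pick $m$ with $\sum m_i^2$ maximal. The map $p\mapsto(\sum p_i,\sum p_i\xi_i)$ is injective on the integer points of the box $\prod[0,m_i]$. Indeed, if $p\ne p'$ had the same image, then $m\pm(p-p')$ would be two nonnegative solutions, one of them with a larger sum of squares. Counting the possible images gives the inequality.
\end{proof}

\begin{lemma}[Merging]\label{lem:merge}
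Fix an ideal $\fa\subseteq\fh_j$ and a finite set $B\subset H\cap\exp\fa$. Let $L\ge h\ge2$ and $b=hL$. Suppose that $c_1,\dots,c_q\in B$ with $q=O(L^j)$, and that $x_0,\dots,x_q\in H$ satisfy $|x_0\cdots x_i|_b=O(1)$ for all $i$. Then
\[ x_0\,c_1\,x_1\cdots c_q\,x_q=e\cdot x_0\,c_1^{m_1}x_1\cdots c_q^{m_q}x_q \]
for some integers $m_i\ge0$ and some $e\in H\cap\exp[\fa,\fa]$ satisfying
\[ \sum\norm{c_i^{m_i}}=O(L)\qquad\text{and}\qquad|e|_b=O(h^{-2j}). \]
\end{lemma}
\begin{proof}
Let $\xi_i=\mathrm{Ad}_{x_0\cdots x_{i-1}}\log c_i\in\fa\cap\log H$. By (N1) and (N2), $|\xi_i|_b=O(b^{-j})$. So the $\xi_i$ lie in a fixed lattice and have size $O(b^s)=O(L^{2s})$. Lemma \ref{lem:cara} gives $m_i\ge0$ with $\sum m_i=q$, $\sum m_i\xi_i=\sum\xi_i$ and $\sum\log(m_i+1)=O(\log L)$.

The function $m^{1/j}/\log(m+1)$ is eventually increasing, so it is $O(L/\log L)$ for $1\le m\le q$. By (N3),
\[ \sum\norm{c_i^{m_i}}=O\Big(\sum m_i^{1/j}\Big)=O\Big(\frac L{\log L}\sum\log(m_i+1)\Big)=O(L). \]
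The required identity holds with
\[ e=\exp(\xi_1)\cdots\exp(\xi_q)\cdot\exp(-m_q\xi_q)\cdots\exp(-m_1\xi_1). \]
The logarithms of these factors add up to $0$, and their norms add up to $O(qb^{-j})=O(h^{-j})$. We conclude by (N4).
\end{proof}

\subsection{Iterating along chains}

To each chain we attach an ideal $\fa_\bj$ and a finite set $B_\bj\subset H\cap\exp\fa_\bj$, recursively:
\begin{align*}
\fa_{(j)}&=\fh_j, & B_{(j)}&=B(\fh_3,j),\\
\fa_{(\bj,j)}&=[\fa_\bj,\fa_\bj]\cap\fh_j, & B_{(\bj,j)}&=B([\fa_\bj,\fa_\bj],j).
\end{align*}
Let $\mathcal C$ be the set of chains with $\fa_\bj\ne0$. The ideal $\fa_{(j_1,\dots,j_r)}$ lies in $\fh_{j_r}$ and in the $r$-th derived algebra of $\fh$. Hence $\mathcal C$ is finite, and $1<\lambda(\bj)\le\lambda$ for all $\bj\in\mathcal C$.

\begin{proof}[Proof of Proposition \ref{prop:repair}]
Put $L_\bj=\lceil h^{\lambda(\bj)}\rceil\ge h$. If $\bj$ has last entry $j$, the definition of the value gives
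\begin{equation}\label{eq:scales}
L_{(j)}^{\,j-1}=\Theta(h^j)\qquad\text{and}\qquad L_{(\bj,j')}^{\,j'-1}=\Theta\big(h^{j'-2j}L_\bj^{\,j'-1}\big).
\end{equation}
We rewrite the product without changing its value or touching the $g_i$. The position just before $g_i$ is called the $i$-th \emph{site}. Each site holds a word in two kinds of letters. A \emph{plain letter} is a generator of $H$. A \emph{token of type} $\bj\in\mathcal C$ is an element of $B_\bj$, labelled by $\bj$. Our aim is to remove all tokens.

Order $\mathcal C$ by increasing value, with shorter chains first in case of a tie. Then $\bj$ precedes every $(\bj,j')$. We perform one round for each chain, in this order; the \emph{scale} of the round for $\bj$ is $L_\bj$. The number of rounds depends only on $H$, so constants may grow from one round to the next. We maintain the following property, where $L$ is the scale of the latest round, and $L=1$ at the start.

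\begin{itemize}[leftmargin=9mm]
\item[$(*)$] For every $L'\ge L$, any interval of at most $L'$ sites holds $O(L')$ plain letters. For each $\bj\in\mathcal C$ with last entry $j$, the number of tokens of type $\bj$ that it holds is both $O(L'L_\bj^{\,j-1})$ and $O((hL')^j)$.
\end{itemize}

\step At the start, $|e_i|_h=O(1)$ by (N3). Lemma \ref{lem:split} writes $e_i$ as a word with $O(h^j)$ tokens of type $(j)$ for each $j\ge3$. So $(*)$ holds by \eqref{eq:scales}.

\step Consider the round for a chain $\bj$ with last entry $j$. Put $L=L_\bj$ and $b=hL$. Cut the product into blocks of $L$ consecutive sites with their $g_i$, the last block being possibly shorter. Since the scales do not decrease, $(*)$ applies to each block with $L'=L$.

A block contains $O(L^j)$ tokens of type $\bj$, which we call $c_1,\dots,c_q$. Its other factors are:
\begin{itemize}[leftmargin=9mm]
\item at most $L$ elements $g_i$, each with $|g_i|_b=O(1/L)$ by (N3) and (N1);
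\item $O(L)$ plain letters, each of norm $O(1/b)$;
\item for each other type, with last entry $j'$, $O(b^{j'})$ tokens of norm $O(b^{-j'})$.
\end{itemize}
These norms add up to $O(1)$. By (N4), all partial products of these factors have norm $O(1)$, so Lemma \ref{lem:merge} applies with $\fa=\fa_\bj$.

We replace each $c_i$ by a shortest word in plain letters representing $c_i^{m_i}$. This adds $O(L)$ plain letters to the block. We put $e$ at the beginning of the first site of the block, and expand it by Lemma \ref{lem:split}. Since $[\fa_\bj,\fa_\bj]\subseteq\fh_{2j}$, this only creates tokens of types $(\bj,j')\in\mathcal C$ with $j'\ge2j$. By \eqref{eq:scales}, the number of tokens of type $(\bj,j')$ in the block is
\[ O\big(h^{-2j}b^{j'}\big)=O\big(L\cdot L_{(\bj,j')}^{\,j'-1}\big). \]
For $L'\ge L$, an interval of at most $L'$ sites meets $O(L'/L)$ blocks, and $(L'/L)\,b^{j'}\le(hL')^{j'}$. So $(*)$ still holds.

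\step The round for $\bj$ removes all tokens of type $\bj$, and creates only tokens of later types. After the last round, the $i$-th site therefore holds a word in plain letters. Let $f_i$ be its value. Property $(*)$ with $L'=K+\lceil h^\lambda\rceil$ gives the required bound.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Write $\lambda=\lambda_{s,d}$ and $\theta=\theta_{s,d}$. Given $n\ge2$, set $h=\lceil n^{1/(1+\lambda)}\rceil$ and $K=\lceil n/h\rceil$, so that $K+h^\lambda=O(n^\theta)$. The norms $\norm\cdot$ and $\norm\cdot_S$ are comparable on $H$, as $H$ has finite index.

For each coset of $H$, fix a word $p\in S^*$ representing one of its elements, and a word $p^-\in S^*$ representing $\bar p^{\,-1}$. For $H$ itself we take empty words.

\step Let $w$ be a geodesic of length at most $n$. Write $w=w_1\cdots w_K$ with $0\le\ell(w_i)\le h$. Let $p_i$ be the word chosen for the coset of $\overline{w_1\cdots w_i}$, and put $z_i=p_{i-1}w_ip_i^-$. Then $\bar z_i\in H$ and $\bar w=\bar z_1\cdots\bar z_K\,\bar p_K$.

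Proposition \ref{prop:step2} gives words $z_i'$, with values $g_i\in H$, and elements $e_i\in H_3$ such that
\[ \bar z_i=e_ig_i\qquad\text{and}\qquad\ell(z_i')\le\ell(w_i)-\delta\,k(\tilde z_i)+O(1). \]
Both $g_i$ and $e_i$ have word norm $O(h)$. By Proposition \ref{prop:repair}, $\bar w=f_1g_1\cdots f_Kg_K\,\bar p_K$ with $\sum\norm{f_i}_S=O(n^\theta)$. Hence
\[ \ell(w)=\norm{\bar w}_S\le\sum_i\ell(z_i')+O(n^\theta)\le\ell(w)-\delta\sum_ik(\tilde z_i)+O(n^\theta). \]
It follows that $\sum_ik(\tilde z_i)=O(n^\theta)$.

\step Since $z\mapsto\tilde z$ is injective, $w$ is determined by $p_1,\dots,p_K$ and $\tilde z_1,\dots,\tilde z_K$. There are at most $[G:H]^K$ choices for the $p_i$. The words $\tilde z_i$ are described by a list of $O(n^\theta)$ syllables and separators, with $O(n)$ possibilities for each item. Therefore $\log\gamma(n)=O(n^\theta\log n)$. \qed

\section{Geometry of iterated primitives}\label{sec:lower}

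Fix an odd chain $(j_1,\dots,j_r)$ attaining $\lambda=\lambda^\odd_{s,d}$, with $j_1=3$. Let $h$ be a large real number. Until $M$ is chosen, all constants depend only on the chain.

\subsection{The model}

Put $q_i=(j_i-1)/2$ for $i\le r$, and $q_{r+1}=j_r$. Then $q_1=1$ and $q_{i+1}\ge j_i=2q_i+1$. We define finite sets of symbols $\cY_1\subseteq\dots\subseteq\cY_{r+1}$, each symbol $Y$ having a \emph{weight} $\omega(Y)$. Start from $\cY_1=\{y\}$ with $\omega(y)=1$, and let
\[ \cY_{i+1}=\{y\}\cup\big\{Y^{[p]}\ \big|\ Y\in\cY_i,\ 1\le p\le q_{i+1}-2\omega(Y)\big\},\qquad\omega(Y^{[p]})=2\omega(Y)+p. \]
All weights in $\cY_i$ are at most $q_i$. The symbol $Y^{[p]}$ stands for a $p$-th primitive of $Y^2$.

To each symbol we attach a $2h$-periodic function $Y_h\colon\RR\to\RR$. First, $y_h(x)=\mathrm{dist}(x,2h\ZZ)$ is a zigzag. Given $Y_h$, let $c_Y$ be the mean of $Y_h^2$. Let $Y^{[1]}_h$ be the primitive of $Y_h^2-c_Y$ with mean zero, and for $p\ge2$ let $Y_h^{[p]}$ be the primitive of $Y_h^{[p-1]}$ with mean zero. Rescaling to $h=1$ shows that
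\begin{equation}\label{eq:zigzag}
Y_h=O(h^{\omega(Y)})\qquad\text{and}\qquad c_Y=O(h^{2\omega(Y)}).
\end{equation}
Let $E$ be the real vector space with coordinates $x$ and $Y\in\cY_{r+1}$. On $E$, consider the vector fields
\[ Z_\pm=\partial_x\pm\partial_y+\sum_{Y\in\cY_r}(Y^2-c_Y)\,\partial_{Y^{[1]}}+D,\qquad D=\sum_{Y^{[p]}\in\cY_{r+1},\ p\ge2}Y^{[p-1]}\,\partial_{Y^{[p]}}. \]
They are triangular, so their flows are complete and polynomial. The curve $x\mapsto o_x=(x,(Y_h(x))_Y)$ follows $Z_+$ and $Z_-$ alternately, for a time $h$ each.

\begin{lemma}\label{lem:model}
The group generated by the flows of $Z_+$ and $Z_-$ is torsion-free, nilpotent of step at most $j_r\le s$, and of derived length at most $r+1\le d$.
\end{lemma}
\begin{proof}
Give $x$ weight $1$. The group acts faithfully on the polynomials of weighted degree at most $j_r$, and $Z_\pm$ strictly lower the weighted degree. So the group is unipotent of step at most $j_r$, and in particular torsion-free. It remains to bound the derived length of the Lie algebra generated by $Z_\pm$.

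Say that $x$ and $y$ have depth $0$, and that $Y^{[p]}$ has depth one more than $Y$. All depths are at most $r$. Let $\fn_i$ be spanned by the fields $f\partial_W$, where $W$ is a coordinate of depth at least $i$ and $f$ is a polynomial in the coordinates of smaller depth than $W$. Then $[\fn_i,\fn_i]\subseteq\fn_{i+1}$, $[D,\fn_0]\subseteq\fn_1$ and $\fn_{r+1}=0$. Hence $\RR D+\fn_0$ is a Lie algebra of derived length at most $r+1$, and it contains $Z_\pm$.
\end{proof}

\subsection{Efficient paths stay near the axis}

Set $K=\lfloor h^\lambda/2\rfloor$ and $n=2Kh$. The points $o_0$ and $o_n$ differ only in their $x$-coordinate. A \emph{path} is a finite concatenation of integral curves of the four fields $\pm Z_+$ and $\pm Z_-$, parametrized by a time $\tau\in[0,T]$. Its \emph{backward set} is $\cB=\{\tau\mid\dot x(\tau)=-1\}$. We write $|\cdot|$ for Lebesgue measure.

\begin{prop}\label{prop:axis}
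There are $c,C>0$ such that, for large $h$, every path from $o_0$ to $o_n$ with $|\cB|\le4K$ satisfies
\[ \big|\{\tau\mid |y(\tau)|\le Ch\}\big|\ge cn. \]
\end{prop}

Fix such a path. We regard the coordinates as functions of $\tau$, and write $dx=\dot x\,d\tau$. For any integrable $F$,
\begin{equation}\label{eq:back}
\int F\,d\tau=\int F\,dx+2\int_\cB F\,d\tau.
\end{equation}
For an interval $J\subseteq[0,n]$, let $T_J=\{\tau\mid x(\tau)\in J\}$. Then \eqref{eq:back} gives $|T_J|=|J|+2|T_J\cap\cB|$.

For $1\le i\le r$, put $L_i=h^{\lambda(j_1,\dots,j_i)}$. Since $L_i\ge h^{3/2}$, \eqref{eq:zigzag} implies
\begin{equation}\label{eq:drift}
c_Y\cdot hL_i=O\big(L_i^{2\omega(Y)+1}\big).
\end{equation}
Finally, let $R_i(\tau)$ be the maximum of $h$ and the numbers $|Y(\tau)|^{1/\omega(Y)}$ for $Y\in\cY_i$. The next lemma shows that a small backward set cannot hide large coordinates.

\begin{lemma}\label{lem:absorb}
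Let $\psi\colon[0,T]\to[0,1]$ be Lipschitz. Suppose that $|\dot\psi|R_i=O(1)$, that $|\cB\cap\{\psi>0\}|=O(L_i)$, and that
\[ \int\psi^{2\omega(Y)}Y^2\,dx=O\big(L_i^{2\omega(Y)+1}\big)\qquad\text{for all }Y\in\cY_i. \]
Then $\psi R_i=O(L_i)$, and the same integral bounds hold with $d\tau$ in place of $dx$.
\end{lemma}
\begin{proof}
Let $\rho=\max\psi R_i$. For $Y\in\cY_i$ of weight $\omega$, put $f_Y=\psi^\omega Y$, so that $|f_Y|\le\rho^\omega$. By \eqref{eq:back},
\begin{equation}\label{eq:absorb}
\int f_Y^2\,d\tau=O\big(L_i^{2\omega+1}+L_i\rho^{2\omega}\big).
\end{equation}
It therefore suffices to prove that $\rho=O(L_i)$. As $R_i(0)=O(h)$ by \eqref{eq:zigzag}, we may assume that $\rho\ge2R_i(0)\ge 2h$. Then, for some $Y\in\cY_i$ of weight $\omega$, the function $|f_Y|$ reaches the value $\rho^\omega$, while $|f_Y(0)|\le\rho^\omega/2$.

The derivative of $Y$ involves only coordinates in $\cY_i$, and the formula for $Z_\pm$ gives $|\dot Y|=O(R_i^{\omega-1})$. Hence
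\[ |\dot f_Y|\le\omega\,(\psi R_i)^{\omega-1}|\dot\psi|R_i+\psi^\omega|\dot Y|=O(\rho^{\omega-1}). \]
So $|f_Y|\ge\rho^\omega/2$ during a time $\Omega(\rho)$. Now \eqref{eq:absorb} gives $\rho^{2\omega+1}=O(L_i^{2\omega+1}+L_i\rho^{2\omega})$, that is, $\rho=O(L_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:axis}]
Call an interval $J\subseteq[0,n]$ \emph{$i$-good} if $|J|=\Theta(hL_i)$, if $|T_J\cap\cB|=O(L_i)$, and if
\[ \sup_{T_J}R_i=O(L_i),\qquad\int_{T_J}Y^2\,d\tau=O\big(L_i^{2\omega(Y)+1}\big)\quad\text{for all }Y\in\cY_i. \]
We show by downward induction on $i$ that there are disjoint $i$-good intervals of total length $\Omega(n)$. The constants at level $i$ are determined by those at level $i+1$.

\step For $Y\in\cY_r$, the coordinate $Y^{[1]}$ takes the same value at both ends of the path, so $\int Y^2dx=c_Yn$. We have $n=\Theta(hL_r)$ and $|\cB|=O(L_r)$. By \eqref{eq:drift}, Lemma \ref{lem:absorb} applies with $\psi\equiv1$. Thus $[0,n]$ is $r$-good.

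\step Let $1\le i<r$, and let $J$ be $(i+1)$-good. Put $q=q_{i+1}$ and $b=hL_i$. Since $j_{i+1}=2q+1>2j_i$, we have
\begin{equation}\label{eq:ratio}
L_{i+1}^{2q}L_i=h^{-2j_i}b^{2q+1},\qquad L_{i+1}\le b,\qquad L_{i+1}/L_i\to\infty\ \text{ as }h\to\infty.
\end{equation}
The interval $J$ contains $\Theta(L_{i+1}/L_i)$ disjoint intervals $I$ of length $3b$. By Markov's inequality, at least half of them satisfy $|T_I\cap\cB|=O(L_i)$ and
\[ \int_{T_I}W^2\,d\tau=O\big(L_{i+1}^{2q}L_i\big)\qquad\text{for all }W\in\cY_{i+1}\text{ of weight }q. \]
We claim that the middle third of any such $I$ is $i$-good. This will complete the induction.

We have $|T_I|=O(b)$. By Cauchy--Schwarz and \eqref{eq:ratio}, these $W$ satisfy $\int_{T_I}|W|\,d\tau=O(h^{-j_i}b^{q+1})$. Rescale a fixed smooth bump function to get $\chi\colon\RR\to[0,1]$, supported in the interior of $I$ and equal to $1$ on its middle third. Put $\psi(\tau)=\chi(x(\tau))$.

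Let $Y\in\cY_i$ have weight $\omega$. Put $\phi=\chi^{2\omega}$ and $p=q-2\omega\ge1$. Then $Y^{[p]}\in\cY_{i+1}$ has weight $q$, and $\phi^{(p)}=O(b^{-p})$. Along the path we have $dY^{[1]}=(Y^2-c_Y)\,dx$ and $dY^{[m]}=Y^{[m-1]}dx$ for $m\ge2$. We integrate by parts $p$ times. There are no boundary terms, as $\phi$ vanishes near $0$ and $n$. We get
\[ \int\phi(x)(Y^2-c_Y)\,dx=(-1)^p\int\phi^{(p)}(x)\,Y^{[p]}\,dx=O\big(h^{-j_i}b^{2\omega+1}\big)=O\big(L_i^{2\omega+1}\big), \]
because $2\omega+1\le j_i$. By \eqref{eq:drift}, the term $c_Y\int\phi(x)\,dx=O(c_Yb)$ obeys the same bound. Moreover $R_i\le R_{i+1}=O(L_{i+1})$ on $T_I$, so $|\dot\psi|R_i=O(L_{i+1}/b)=O(1)$. Lemma \ref{lem:absorb} now proves the claim.

\step A $1$-good interval $J$ has length $\Theta(h^{5/2})$, and $\int_{T_J}y^2\,d\tau=O(h^{9/2})=O(h^2|J|)$. Since $|T_J|\ge|J|$, Chebyshev's inequality gives $|y|\le Ch$ on a subset of $T_J$ of measure at least $|J|/2$. It remains to sum over our disjoint $1$-good intervals.
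\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\step We first check the facet condition for $H=N_{s,d}$. The vectors $\mathbf e_i=\pi(a_i)$ form a basis of $H^{\mathrm{ab}}\otimes\RR$. The simple cycles are $a^{\pm1}$, $u^{\pm1}$, $v^{\pm4}$, $vv^{-1}$ and $v^{-1}v$. They contribute
\[ \pm\mathbf e_0,\qquad\pm M\mathbf e_0,\qquad\pm\tfrac{M-1}4(\mathbf e_0+\mathbf e_1+\mathbf e_2+\mathbf e_3),\qquad0,\qquad0 \]
to $A(S_M)$. So $P(S_M)$ is the $\ell^1$-ball of radius $M$, and the only elements of $A(S_M)$ on its boundary are two opposite vertices. The upper bound follows from Theorem \ref{thm:upper}.

\step Next we turn words into paths. By Lemma \ref{lem:model}, $N_{s,d}$ acts on $E$ on the right, with $a_0,a_1$ acting as the time-$\frac1M$ flow of $Z_+$, and $a_2,a_3$ as that of $Z_-$. Given a word over $S_M$, push all letters $t$ to the right. The resulting word in the $a_i^{\pm1}$ defines a path starting at $o_0$, whose endpoint depends only on the element of $G_{s,d}$ represented.

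Concretely, we keep a \emph{state} in $\ZZ/4$, initially $0$. The current field is $Z_+$ in states $0$ and $1$, and $Z_-$ in states $2$ and $3$. The letter $u$ follows the current field for a time $1$. The letter $v$ follows it for a time $1-\frac1M$, and then increases the state by $1$. We call the other four letters \emph{bad}. Each bad letter follows a single field for a time at most $1$, and increases $x$ by at most $\frac12$. Only bad letters move backward.

Take $h=m+2-\frac2M$ for a large integer $m$, with $K$ and $n$ as above. The word $(u^mv^2)^{2K}$ traces the zigzag from $o_0$ to $o_n$, and has length $n+4K/M$. Let $w$ be a shortest word whose path ends at $o_n$. Every word with the same length and endpoint as $w$ is a geodesic of $G_{s,d}$, since a shorter representative would also end at $o_n$.

As $\ell(w)-n\le4K/M$, the word $w$ has at most $4K$ letters $v$, and at most $8K/M\le4K$ bad letters. In particular Proposition \ref{prop:axis} applies, with constants $c,C$ independent of $M$.

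\step Cut $w$ into \emph{runs}, the maximal subwords along which the path follows a single one of the four fields. No cut falls between two letters $u$, so there are at most $17K$ runs. Call a run \emph{long} if it lasts a time at least $ch/17$.

The path spends a time at least $2cKh$ in the region $|y|\le Ch$. The runs which are not long account for at most $cKh$ of this. Along a run, $y$ has constant slope $\pm1$, so each run accounts for at most $2Ch$. Hence there are at least $cK/(2C)$ long runs.

Discard the first and last runs, and every run which contains or is adjacent to a bad letter. This removes at most $2+24K/M$ runs. Now fix any $M\ge\max\{2,192C/c\}$. For large $m$, at least $cK/(4C)$ long runs remain.

A remaining run and its two neighbouring letters use only $u$ and $v$. So it starts just after the state has become even, and ends when the state has increased twice. It therefore has the form
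\[ u^{p}\,v\,u^{p'}v,\qquad\text{with }p+p'+2\ge ch/17. \]
Replacing it by $u^ivu^{p+p'-i}v$, for any $0\le i\le p+p'$, changes neither the length of the word nor its path. These choices are independent, and they give distinct geodesics. Thus
\[ \gamma\big(2K(m+2)\big)\ge\big(ch/17-1\big)^{cK/(4C)}=\exp\big(\Omega(m^\lambda\log m)\big). \]
This holds for every large $m$, and $2K(m+2)=\Theta(m^{1+\lambda})$. Since $\gamma$ is nondecreasing and $\lambda/(1+\lambda)=\theta^\odd_{s,d}$, the lower bound follows for all large lengths. \qed

\section{Further questions}

Our lower bound needs odd chains because $\int Y^2dx$ always has odd weight, whereas the upper bound makes no use of parity. This is the only gap between the two theorems.

\textbf{Question A.} What is $\theta^*_s$ when no optimal chain is odd? In particular, where does $\theta^*_8$ lie in $[\frac58,\frac{25}{39}]$?

All the exponents realized in Corollary \ref{cor:main} are rational.

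\textbf{Question B.} For an infinite virtually nilpotent group, does $\log\log\gamma(n)/\log n$ always converge? Which numbers occur as limits?

\begin{thebibliography}{BBE\v S12}\small

\bibitem[BM18]{BM} K.~Beauchard and F.~Marbach, \emph{Quadratic obstructions to small-time local controllability for scalar-input systems}, J. Differential Equations 264 (2018).

\bibitem[Bis21]{Bis} A.~Bishop, \emph{Geodesic growth in virtually abelian groups}, J. Algebra 573 (2021).

\bibitem[BE22]{BE} A.~Bishop and M.~Elder, \emph{A virtually 2-step nilpotent group with polynomial geodesic growth}, Algebra Discrete Math. 33 (2022).

\bibitem[Bod25]{Bod} C.~Bodart, \emph{Intermediate geodesic growth in virtually nilpotent groups}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/857. Statements and numbering follow the corrected version, arXiv:2306.10381.

\bibitem[Bre14]{Bre} E.~Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. 8 (2014).

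\bibitem[BBE\v S12]{BBES} M.~Bridson, J.~Burillo, M.~Elder and Z.~\v Suni\'c, \emph{On groups whose geodesic growth is polynomial}, Internat. J. Algebra Comput. 22 (2012).

\bibitem[CG90]{CG} L.~Corwin and F.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[ES06]{ES} F.~Eisenbrand and G.~Shmonin, \emph{Carath\'eodory bounds for integer cones}, Oper. Res. Lett. 34 (2006).

\bibitem[Gia17]{Gia} V.~Gianella, \emph{On the asymptotics of the growth of nilpotent groups}, PhD thesis, ETH Z\"urich, 2017.

\bibitem[Gom69]{Gom} R.~Gomory, \emph{Some polyhedra related to combinatorial problems}, Linear Algebra Appl. 2 (1969).

\bibitem[Gui73]{Gui} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973).

\bibitem[Sto98]{Sto98} M.~Stoll, \emph{On the asymptotics of the growth of 2-step nilpotent groups}, J. London Math. Soc. 58 (1998).

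\bibitem[Sto25]{Sto25} M.~Stoll, \emph{Coarse length can be unbounded in 3-step nilpotent Lie groups}, arXiv:2507.10408.

\bibitem[Sus83]{Sus} H.~Sussmann, \emph{Lie brackets and local controllability: a sufficient condition for scalar-input systems}, SIAM J. Control Optim. 21 (1983).

\end{thebibliography}
\end{document}
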